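# On the Asymptotic Representation of the De-biased Sparse CCA Estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Laha, Huey, Coull and Mukherjee, which states that their de-biased estimator of the leading sparse canonical directions is asymptotically linear, uniformly over its coordinates. Each coordinate of the bias correction is a quadratic polynomial in six empirical inner products. We expand one such inner product by Hölder's inequality, and the theorem follows from the product rule. The only probabilistic tool is Bernstein's inequality with a union bound. We obtain the original remainder rate under a weaker sparsity requirement. We also make two corrections concerning signs in the original statement, and prove that both are necessary.

## 1. Introduction

Studies in genomics and imaging often record two large sets of variables on each subject and ask which variables carry the association between the sets. Canonical Correlation Analysis (CCA) addresses the linear version of this question. Let $(X_i,Y_i)_{i=1}^n$ be independent copies of $(X,Y)\in\mathbb R^p\times\mathbb R^q$, whose covariance matrix is

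$$
\Sigma=\begin{bmatrix}\Sigma_x&\Sigma_{xy}\\ \Sigma_{yx}&\Sigma_y\end{bmatrix}.
$$

The leading canonical correlation $\rho_0$ and directions $(\alpha_0,\beta_0)$ are the value and a solution of

$$
\text{maximize }\ \alpha^T\Sigma_{xy}\beta\quad\text{subject to}\quad \alpha^T\Sigma_x\alpha=\beta^T\Sigma_y\beta=1. \tag{1}
$$

For fixed $p$ and $q$, the limit theory of the sample directions is classical (Anderson, 1999). In high dimensions, penalized methods estimate sparse directions consistently (Gao, Ma and Zhou, 2017), but their bias obstructs the construction of confidence intervals. Laha, Huey, Coull and Mukherjee (2021), henceforth LHCM, remove this bias by one Newton step on a quartic objective. Their main result, Theorem 1, writes the corrected estimator as its target plus a centered sample mean, up to a remainder that is small in the $l_\infty$ norm. Their confidence intervals and tests rest on this representation.

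### 1.1. Main contribution

This paper proves the representation by a different route. LHCM expand a $(p+q)$-dimensional gradient into five terms and subdivide these further. They control the pieces through uniform bounds on empirical quadratic forms and a perturbation analysis of the Hessian.

We work with scalars instead. The correction to a given coordinate involves the data only through six numbers of the form $\hat u^T\hat\Sigma\hat v$. All six obey the same first order expansion (Lemma 3), whether $\hat u$ estimates a canonical direction or part of a column of the inverse Hessian. Multiplying these expansions gives the theorem. The same lemma handles the scale and the signs of the initial estimators, so no result of LHCM is assumed.

The complete proof is in Supplements B and C. Supplement A compares it with earlier work. Supplement D proves two complementary results, which the theorem does not use.

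## 2. Mathematical Formalism

This section fixes the model, which is that of LHCM, and our notation.

### 2.1. Structural Assumptions

The distribution of $(X,Y)$ may change with $n$, and $p\vee q\ge2$. Both vectors are centered and sub-Gaussian: the $\psi_2$ norms of $a^TX$ and $b^TY$, for unit vectors $a$ and $b$, are bounded by a constant free of $n$. If $\Sigma_{xy}$ has rank $r$, a singular value decomposition of $\Sigma_x^{-1/2}\Sigma_{xy}\Sigma_y^{-1/2}$ gives

$$
\Sigma_{xy}=\Sigma_xU\Lambda V^T\Sigma_y,\qquad U^T\Sigma_xU=V^T\Sigma_yV=I_r. \tag{2}
$$

Here $\Lambda$ is diagonal with entries $\rho_0=\Lambda_1\ge\dots\ge\Lambda_r>0$, and the first columns of $U$ and $V$ are $\alpha_0$ and $\beta_0$. We set $\Lambda_2=0$ when $r=1$.

**Assumption 1 (Eigengap).** For some fixed $\epsilon_0>0$, we have $\rho_0-\Lambda_2>\epsilon_0$.

(The $\Lambda_1$ in the corresponding assumption of LHCM is a misprint for $\Lambda_2$.)

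**Assumption 2 (Bounded eigenvalues).** For some fixed $M$, the spectra of $\Sigma_x$ and $\Sigma_y$ lie in $[M^{-1},M]$.

These assumptions give

$$
\epsilon_0<\rho_0\le1,\qquad \|\Sigma\|_{op}\le 2M,\qquad M^{-1/2}\le\|\alpha_0\|_2,\|\beta_0\|_2\le M^{1/2}. \tag{3}
$$

The target of inference is $\theta^0=(x^0,y^0)=\rho_0^{1/2}(\alpha_0,\beta_0)$. By (2),

$$
(x^0)^T\Sigma_xx^0=(y^0)^T\Sigma_yy^0=\rho_0,\qquad \Sigma_{xy}y^0=\rho_0\Sigma_xx^0,\qquad \Sigma_{yx}x^0=\rho_0\Sigma_yy^0. \tag{4}
$$

### 2.2. Notation

We write $A_j$ for the $j$th column of a matrix $A$, $|A|_\infty$ for its largest absolute entry, and $e_j$ for the $j$th coordinate vector. Let $Z_i=(X_i,Y_i)$, and put

$$
\hat\Sigma=n^{-1}\sum_{i=1}^nZ_iZ_i^T,\qquad \Delta=\hat\Sigma-\Sigma .
$$

The blocks of these matrices are labelled like those of $\Sigma$. Vectors attached to $X$, denoted by $\alpha,x,a$, are identified with their zero-padded versions in $\mathbb R^p\times\{0\}$. Vectors attached to $Y$, denoted by $\beta,y,b$, are likewise placed in $\{0\}\times\mathbb R^q$. For example, $a^T\Sigma x=a^T\Sigma_xx$ and $a^T\Sigma y=a^T\Sigma_{xy}y$.

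Let $s_U$ and $s_V$ count the nonzero rows of $U$ and $V$. For a given $\kappa\in[1/2,1]$, put

$$
s=s_U+s_V,\qquad \lambda=\{\log(p\vee q)/n\}^{1/2},\qquad \tau=s^\kappa\lambda,
$$

so that

$$
s^{1/2}\lambda\le\tau\le s\lambda. \tag{5}
$$

We measure all estimation errors in the norm

$$
N(v)=\max\{\|v\|_2,\ s^{-1/2}\|v\|_1\}.
$$

If $v$ has at most $s$ nonzero entries, then $N(v)=\|v\|_2$.

## 3. Methodology

We first recall the estimator, then rewrite it in the form used in the proof, and finally discuss its signs.

### 3.1. The Debiasing Method for Sparse CCA

Given initial estimators $\hat\alpha$ and $\hat\beta$, define

$$
\hat\rho=\frac{\hat\alpha^T\hat\Sigma\hat\beta}{(\hat\alpha^T\hat\Sigma\hat\alpha)^{1/2}(\hat\beta^T\hat\Sigma\hat\beta)^{1/2}},\qquad \hat\theta=(\hat x,\hat y)=|\hat\rho|^{1/2}(\hat\alpha,\hat\beta),
$$

with $\hat\rho=0$ if the denominator vanishes. The objective of LHCM is $(x^T\Sigma_xx)^2/2+(y^T\Sigma_yy)^2/2-2x^T\Sigma_{xy}y$. Its Hessian at $\theta^0$ is

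$$
H^0=2\begin{bmatrix}\rho_0\Sigma_x+2\Sigma_xx^0(x^0)^T\Sigma_x&-\Sigma_{xy}\\ -\Sigma_{yx}&\rho_0\Sigma_y+2\Sigma_yy^0(y^0)^T\Sigma_y\end{bmatrix}. \tag{6}
$$

Lemma 1 below shows that $\Phi^0=(H^0)^{-1}$ exists. Given an estimator $\hat\Phi$ of $\Phi^0$, the de-biased estimator is

$$
\hat\theta^{db}=\begin{bmatrix}\hat x^{db}\\ \hat y^{db}\end{bmatrix}
=\hat\theta-2\hat\Phi^T\begin{bmatrix}(\hat x^T\hat\Sigma_x\hat x)\hat\Sigma_x\hat x-\hat\Sigma_{xy}\hat y\\ (\hat y^T\hat\Sigma_y\hat y)\hat\Sigma_y\hat y-\hat\Sigma_{yx}\hat x\end{bmatrix}. \tag{7}
$$

### 3.2. Reduction to Inner Products

Split the columns of $\Phi^0$ and $\hat\Phi$ into their $X$ and $Y$ parts, as $\Phi^0_j=(a_j,b_j)$ and $\hat\Phi_j=(\hat a_j,\hat b_j)$. The $j$th coordinate of (7) then reads

$$
\hat\theta^{db}_j=\hat\theta_j-2T(\hat a_j,\hat x,\hat y)-2T(\hat b_j,\hat y,\hat x),\qquad
T(u,v,z)=(v^T\hat\Sigma v)(u^T\hat\Sigma v)-u^T\hat\Sigma z. \tag{8}
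$$

Whatever the dimensions, $T$ is a product of two numbers minus a third. It is therefore enough to know how a single empirical inner product changes when its arguments are estimated.

### 3.3. Subtleties with the Signs

Problem (1) determines $(\alpha_0,\beta_0)$ up to a common sign. The pair $(\alpha_0,-\beta_0)$ is not a solution, and (7) does not recover from a start near it. We therefore take the initial estimators to be *oriented*, in the sense that

$$
P(\hat\rho\ge0)\to1. \tag{9}
$$

One can always arrange this by replacing $\hat\beta$ with $-\hat\beta$ when $\hat\rho<0$. LHCM adopt the equivalent convention $\hat x^T\hat\Sigma_{xy}\hat y\ge0$ in their Section 3.2 when estimating $\rho_0^2$, but do not list it in their Theorem 1. Their proof is written for the case where $\hat\alpha$ and $\hat\beta$ approach $+\alpha_0$ and $+\beta_0$. In that case (9) holds automatically, by Step 1 of Supplement C.

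## 4. Asymptotic Theory for the De-biased Estimator

### 4.1. Assumptions on $\hat\alpha$, $\hat\beta$, and $\hat\Phi$

The following requirements are those of LHCM. The estimators may depend on the whole sample in any way.

**Condition 1 (Initial estimators).** With the minima taken over $w\in\{\pm1\}$,

$$
\min_w\|w\hat\alpha-\alpha_0\|_2+\min_w\|w\hat\beta-\beta_0\|_2=O_p(s^\kappa\lambda),
$$

$$
\min_w\|w\hat\alpha-\alpha_0\|_1+\min_w\|w\hat\beta-\beta_0\|_1=O_p(s^{\kappa+1/2}\lambda).
$$

**Condition 2 (Inverse Hessian).** With the maxima taken over $1\le j\le p+q$,

$$
\max_j\|\hat\Phi_j-\Phi_j^0\|_2=O_p(s^\kappa\lambda),\qquad \max_j\|\hat\Phi_j-\Phi^0_j\|_1=O_p(s^{\kappa+1/2}\lambda).
$$

**Assumption 3 (Sparsity).** $s_U=o(p)$, $s_V=o(q)$, and $s^{2\kappa}\lambda^2=o(n^{-1/2})$.

Since $\kappa\ge1/2$ and $\lambda\ge\{(\log 2)/n\}^{1/2}$, Assumption 3 implies

$$
s\lambda\le s^{1/2}\tau\le s^{2\kappa}\lambda\to0. \tag{10}
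$$

### 4.2. Theoretical Analyses

The linear term of the representation is the centered sample mean

$$
\mathcal L=\begin{bmatrix}\mathcal L_{(1)}\\ \mathcal L_{(2)}\end{bmatrix}
=2\Phi^0\begin{bmatrix}\rho_0\Delta_xx^0-\Delta_{xy}y^0+\{(x^0)^T\Delta_xx^0\}\Sigma_xx^0\\ \rho_0\Delta_yy^0-\Delta_{yx}x^0+\{(y^0)^T\Delta_yy^0\}\Sigma_yy^0\end{bmatrix}, \tag{11}
$$

where $\mathcal L_{(1)}\in\mathbb R^p$ and $\mathcal L_{(2)}\in\mathbb R^q$.

**Theorem 1 (Asymptotic representation).** *Let Assumptions 1 and 2 and Conditions 1 and 2 hold, with the initial estimators oriented as in (9). Suppose that Assumption 3 holds, or merely that $s\lambda\to0$. If $w\in\{\pm1\}$ minimizes $\|w\hat\alpha-\alpha_0\|_2$, then*

$$
\|\hat\theta^{db}-w(\theta^0-\mathcal L)\|_\infty=O_p(s^{2\kappa}\lambda^2).
$$

*In particular, according as $w=1$ or $w=-1$,*

$$
\hat x^{db}=x^0-\mathcal L_{(1)}+\mathrm{rem}\qquad\text{or}\qquad \hat x^{db}=-x^0+\mathcal L_{(1)}+\mathrm{rem},
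$$

*where $\|\mathrm{rem}\|_\infty=O_p(s^{2\kappa}\lambda^2)$.*

Under Assumption 3 the remainder is $o_p(n^{-1/2})$. As in LHCM, the theorem needs neither sample splitting nor sparsity of the columns of $\Phi^0$.

LHCM print the second alternative as $-x^0-\mathcal L_{(1)}$. The sign must be changed because $\mathcal L$ is an odd function of $\theta^0$. This does not affect their inference on squares and products of coordinates, from which $w$ cancels.

The next proposition shows that neither this change nor (9) can be avoided. By its first part, (9) excludes no case in which the printed conclusion is true.

**Proposition 1.** *Consider Assumptions 1–3 and Conditions 1 and 2.*

1. *If they hold and $\min_{w,w'\in\{\pm1\}}\|\hat x^{db}-wx^0-w'\mathcal L_{(1)}\|_\infty=O_p(\tau^2)$, then (9) holds.*
2. *There is an example satisfying all of them, and (9), in which $\min_{w\in\{\pm1\}}\|\hat x^{db}-wx^0+\mathcal L_{(1)}\|_\infty$ is not $O_p(\tau^2)$.*

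The method also shows that the leading canonical correlation needs no bias correction.

**Proposition 2.** *Let Assumptions 1 and 2 and Condition 1 hold, and let $s\lambda\to0$. Put*

$$
W_i=2(X_i^Tx^0)(Y_i^Ty^0)-\rho_0(X_i^Tx^0)^2-\rho_0(Y_i^Ty^0)^2.
$$

*Then $E[W_i]=0$ and $\hat\rho^2-\rho_0^2=n^{-1}\sum_{i=1}^nW_i+O_p(s^{2\kappa}\lambda^2)$.*

Here too the remainder is $o_p(n^{-1/2})$ under Assumption 3. Theorem 2 of LHCM obtains the asymptotic variance $\mathrm{var}(W_1)$ for a de-biased estimator of $\rho_0^2$, under the stronger requirement $s^{2\kappa+1/2}\lambda^2=o(n^{-1/2})$.

---

# Supplement

## A. Connection to Related Literature

The estimator, the linear term and the remainder rate are due to LHCM, as is the bound in Lemma 1. Their argument is the closest earlier work, and we know of no other proof of the theorem. It builds on the treatment of sparse principal components by Janková and van de Geer (2018). The recent results of Tran and Li (2026) concern a different estimator, for Gaussian data with $p+q=o(n)$.

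Several of our ingredients are standard.

- Pairing an $l_1$ estimation error with an $l_\infty$ noise bound comes from the de-biased lasso (Zhang and Zhang, 2014; van de Geer et al., 2014; Javanmard and Montanari, 2014). LHCM also use it for several of their terms.
- Neykov et al. (2018) study estimating equations projected onto one estimated direction.
- The first order insensitivity to $\hat\Phi$ is an instance of Neyman orthogonality (Chernozhukov et al., 2018).
- The delta method for functions of sample covariances is classical, as is the stationarity of the Rayleigh quotient behind Proposition 2.

What we add is the reduction (8), together with one expansion that serves for every inner product in it. This removes the following parts of the original proof.

| Task | LHCM | Here |
|---|---|---|
| Sampling error | Lemmas 7, 8 and 10 of Janková and van de Geer, the last two giving uniform bounds on quadratic forms | One union bound over pairs from $O(p+q)$ fixed vectors |
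| Remainder | Five terms, of which the third is split into five per block and the fourth into four | Lemma 3 and one multiplication |
| Nonlinearity | The Hessian at an intermediate point, and perturbation bounds for projections | The same multiplication |
| Rate of $\hat\rho$ | Separate decompositions of numerator and denominator | Lemma 3 again |
| Invertibility of $H^0$ | A full eigenbasis of the whitened Hessian | The inequality $2\xi\zeta\le\xi^2+\zeta^2$ |

## B. Proof Preliminaries

Assumptions 1 and 2 are in force throughout. We quote one result, which is Bernstein's inequality for products of sub-Gaussian variables.

**Fact 1** (Vershynin, 2018, Lemma 2.7.7, Exercise 2.7.10 and Corollary 2.8.3). *Let $(\xi_i,\zeta_i)_{i=1}^n$ be i.i.d. pairs of real random variables with $\psi_2$ norms at most $B$. There is $c>0$, depending only on $B$, such that for $0<t\le1$,*

$$
P\Big(\Big|n^{-1}\sum_{i=1}^n\xi_i\zeta_i-E[\xi_1\zeta_1]\Big|>t\Big)\le2e^{-cnt^2}.
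$$

The first lemma bounds the columns of $\Phi^0$.

**Lemma 1.** *The matrix $H^0$ is positive definite, and $\|\Phi^0\|_{op}\le M/(2\epsilon_0)$.*

*Proof.* For $v=(a,b)$, put $\xi=U^T\Sigma_xa$, $\zeta=V^T\Sigma_yb$ and $Q=a^T\Sigma_xa+b^T\Sigma_yb$. By (2) and Bessel's inequality, $\|\xi\|_2^2+\|\zeta\|_2^2\le Q$. Hence

$$
2a^T\Sigma_{xy}b=2\sum_{k=1}^r\Lambda_k\xi_k\zeta_k\le\rho_0(\xi_1^2+\zeta_1^2)+\Lambda_2Q .
$$

By (6), it follows that

$$
\tfrac12v^TH^0v=\rho_0Q+2\rho_0(\xi_1^2+\zeta_1^2)-2a^T\Sigma_{xy}b\ge(\rho_0-\Lambda_2)Q\ge\epsilon_0\|v\|_2^2/M.\qquad\square
$$

Now consider the deterministic set

$$
\mathcal D=\{\alpha_0,\beta_0,x^0,y^0\}\cup\{e_j,a_j,b_j:1\le j\le p+q\}\subset\mathbb R^{p+q}.
$$

It has at most $8(p\vee q)$ elements. By (3) and Lemma 1, their $l_2$ norms are bounded in terms of $M$ and $\epsilon_0$.

**Lemma 2.** *If $\lambda\to0$, then $\max_{u,v\in\mathcal D}|u^T\Delta v|=O_p(\lambda)$.*

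*Proof.* Apply Fact 1 to $(u^TZ_i,v^TZ_i)$ with $t=K\lambda$, and sum over $u,v\in\mathcal D$. For large $n$, the maximum exceeds $K\lambda$ with probability at most $128(p\vee q)^{2-cK^2}$. This bound tends to zero as $K\to\infty$, uniformly in $p\vee q\ge2$. $\square$

The last lemma is deterministic, so it applies to vectors that depend on the data.

**Lemma 3 (Expansion of an inner product).** *Suppose that $s\lambda\le1$ and $\max_{u,v\in\mathcal D}|u^T\Delta v|\le K\lambda$. Let $u,v\in\mathcal D$, and let $\hat u=u+\delta_u$ and $\hat v=v+\delta_v$ with $N(\delta_u),N(\delta_v)\le K\tau$. Then*

$$
\hat u^T\hat\Sigma\hat v=u^T\Sigma v+D(u,v)+O(\tau^2),\qquad\text{where}\quad D(u,v)=\delta_u^T\Sigma v+u^T\Sigma\delta_v+u^T\Delta v .
$$

*Moreover, $u^T\Sigma v=O(1)$ and $D(u,v)=O(\tau)$. The implied constants depend only on $K$, $M$ and $\epsilon_0$.*

*Proof.* The last two bounds follow from $\|\Sigma\|_{op}\le2M$ and $\lambda\le\tau$. The error in the expansion is exactly

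$$
\delta_u^T\Sigma\delta_v+\delta_u^T\Delta v+u^T\Delta\delta_v+\delta_u^T\Delta\delta_v .
$$

Since $\mathcal D$ contains the coordinate vectors, each of $\|\Delta u\|_\infty$, $\|\Delta v\|_\infty$ and $|\Delta|_\infty$ is at most $K\lambda$. Use the $l_2$ bounds on $\delta_u,\delta_v$ in the first term, and Hölder's inequality with $\|\delta_u\|_1,\|\delta_v\|_1\le Ks^{1/2}\tau$ in the other three. The absolute error is then at most

$$
2MK^2\tau^2+2K^2(s^{1/2}\lambda)\tau+K^3(s\lambda)\tau^2 .
$$

This is $O(\tau^2)$, because $s^{1/2}\lambda\le\tau$ and $s\lambda\le1$. $\square$

## C. Proof of Theorem 1

### C.1. Preliminaries for the proof of Theorem 1

By (10), we have $s\lambda\to0$ under either hypothesis of the theorem. Hence $\tau\to0$ by (5).

Let $w_1=w$ and $w_2$ be signs minimizing $\|w_1\hat\alpha-\alpha_0\|_2$ and $\|w_2\hat\beta-\beta_0\|_2$. These signs also attain the $l_1$ rate in Condition 1. Indeed, the support of $\alpha_0$ has at most $s$ elements, and the $l_1$ error off that support does not depend on the sign. Thus

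$$
\|w_1\hat\alpha-\alpha_0\|_1\le s^{1/2}\|w_1\hat\alpha-\alpha_0\|_2+\min_{w'\in\{\pm1\}}\|w'\hat\alpha-\alpha_0\|_1=O_p(s^{1/2}\tau),
$$

and likewise for $\hat\beta$. Let $\Omega_K$ be the event that

$$
\max_{u,v\in\mathcal D}|u^T\Delta v|\le K\lambda,\qquad
N(w_1\hat\alpha-\alpha_0)+N(w_2\hat\beta-\beta_0)+\max_jN(\hat\Phi_j-\Phi^0_j)\le K\tau .
$$

Lemma 2 and Conditions 1 and 2 give $\lim_{K\to\infty}\liminf_nP(\Omega_K)=1$. In view of (9), it suffices to fix $K$ and bound the remainder by $O(\tau^2)$ on $\Omega_K\cap\{\hat\rho\ge0\}$ for all large $n$.

From now on we work on $\Omega_K$ with $n$ large. All implied constants depend only on $K$, $M$ and $\epsilon_0$, and in particular not on the coordinate $j$.

### C.2. Step 1: The sign and the scale

Apply Lemma 3 to the three inner products formed from $w_1\hat\alpha$ and $w_2\hat\beta$. This gives

$$
w_1w_2\hat\rho=\frac{\rho_0+O(\tau)}{1+O(\tau)}=\rho_0+O(\tau).
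$$

Since $\rho_0>\epsilon_0$, the sign of $\hat\rho$ is $w_1w_2$, and $|\hat\rho|^{1/2}=\rho_0^{1/2}+O(\tau)$. Next,

$$
w_1\hat x-x^0=|\hat\rho|^{1/2}(w_1\hat\alpha-\alpha_0)+(|\hat\rho|^{1/2}-\rho_0^{1/2})\alpha_0,
$$

where $N(\alpha_0)=\|\alpha_0\|_2\le M^{1/2}$. The same reasoning applies to $\hat y$, so

$$
N(w_1\hat x-x^0)+N(w_2\hat y-y^0)=O(\tau). \tag{12}
$$

### C.3. Step 2: The product rule

Suppose that $\hat\rho\ge0$. Then $w_1=w_2=w$ by Step 1. For fixed $\hat\Phi$, the right side of (7) is odd in $\hat\theta$, so we may replace $\hat\theta$ by $w\hat\theta$ and assume $w=1$.

Fix $j$, and write $a,b,x,y$ for $a_j,b_j,x^0,y^0$. These vectors belong to $\mathcal D$. By (12) and the definition of $\Omega_K$, the errors $\delta_a,\delta_b,\delta_x,\delta_y$ of their estimators have $N$-norm $O(\tau)$. Lemma 3, with a larger constant, therefore applies to every inner product in (8). Recalling that $x^T\Sigma x=\rho_0$, we obtain

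$$
\begin{aligned}
T(\hat a,\hat x,\hat y)&=\{\rho_0+D(x,x)\}\{a^T\Sigma x+D(a,x)\}-a^T\Sigma y-D(a,y)+O(\tau^2)\\
&=\rho_0a^T\Sigma x-a^T\Sigma y+\rho_0D(a,x)+(a^T\Sigma x)D(x,x)-D(a,y)+O(\tau^2).
\end{aligned}
$$

Substituting the definition of $D$ yields

$$
\begin{aligned}
T(\hat a,\hat x,\hat y)={}&(a+\delta_a)^T\{\rho_0\Sigma_xx-\Sigma_{xy}y\}\\
&+a^T\{(\rho_0\Sigma_x+2\Sigma_xxx^T\Sigma_x)\delta_x-\Sigma_{xy}\delta_y\}\\
&+a^T\{\rho_0\Delta_xx-\Delta_{xy}y+(x^T\Delta_xx)\Sigma_xx\}+O(\tau^2).
\end{aligned}
$$

The first vector in braces is zero by (4). The second is the upper block of $H^0(\hat\theta-\theta^0)/2$ by (6). The third is the upper block of the vector that $2\Phi^0$ multiplies in (11).

Exchanging the roles of $X$ and $Y$ gives the same expansion of $T(\hat b,\hat y,\hat x)$, with $b$ and the lower blocks. Since $(a,b)=\Phi^0e_j$ and $\Phi^0$ is symmetric, the two expansions add up to

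$$
\begin{aligned}
2T(\hat a,\hat x,\hat y)+2T(\hat b,\hat y,\hat x)&=e_j^T\Phi^0H^0(\hat\theta-\theta^0)+\mathcal L_j+O(\tau^2)\\
&=\hat\theta_j-\theta^0_j+\mathcal L_j+O(\tau^2).
\end{aligned}
$$

By (8), $\hat\theta^{db}_j=\theta^0_j-\mathcal L_j+O(\tau^2)$, uniformly in $j$. As $\tau^2=s^{2\kappa}\lambda^2$, Theorem 1 is proved. $\square$

## D. Proofs of the Propositions in Section 4

*Proof of Proposition 1.* For part 1, work on $\Omega_K\cap\{\hat\rho<0\}$ with $n$ large. Step 1 did not use (9), and it shows that $w_2=-w_1$ on this event. By oddness we may take $w_1=1$. In the notation of Step 2, (12) then says that $\hat x$ is close to $x$ and $-\hat y$ is close to $y$. Lemma 3 and (4) give

$$
T(\hat a,\hat x,\hat y)=2\rho_0a^T\Sigma_xx+O(\tau),\qquad T(\hat b,\hat y,\hat x)=-2\rho_0b^T\Sigma_yy+O(\tau).
$$

By (4) and (6), the matrix $H^0$ maps $(x,-y)$ to $8\rho_0(\Sigma_xx,-\Sigma_yy)$. The quantity subtracted from $\hat\theta_j$ in (8) is therefore the $j$th coordinate of $(x,-y)/2$, up to $O(\tau)$. Consequently,

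$$
\|\hat x^{db}-x^0/2\|_\infty=O(\tau).
$$

Each $\mathcal L_j$ is a linear combination, with bounded coefficients, of six terms $u^T\Delta v$ with $u,v\in\mathcal D$. Hence $\|\mathcal L\|_\infty=O(\lambda)$. Also, $\|x^0\|_\infty\ge\{\epsilon_0/(Ms)\}^{1/2}$ by (3) and sparsity. The minimum in part 1 is thus at least

$$
\tfrac12\{\epsilon_0/(Ms)\}^{1/2}-O(\tau),
$$

which exceeds $\tau$ for large $n$, because $s^{1/2}\tau\to0$ by (10). That minimum is $o_p(\tau)$ by hypothesis, so $P(\Omega_K\cap\{\hat\rho<0\})\to0$. Letting $K\to\infty$ proves (9).

For part 2, take Gaussian data with $p=q=n$, $\Sigma_x=\Sigma_y=I_n$ and $\Sigma_{xy}=\rho_0e_1e_1^T$, where $\rho_0=1/2$. Let $\alpha_0=\beta_0=e_1\in\mathbb R^n$, $\kappa=1/2$, and

$$
(\hat\alpha,\hat\beta,\hat\Phi)=(-\alpha_0,-\beta_0,\Phi^0).
$$

Then $s=2$, all the assumptions and conditions hold, and $\hat\rho\to1/2$ in probability. Theorem 1 gives

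$$
\hat x_1^{db}=-x_1^0+\mathcal L_1+O_p(n^{-1}\log n).
$$

In this model $\Phi_1^0=(3e_1+e_{p+1})/(16\rho_0)$. Hence $\mathcal L_1$ is the centered sample mean of

$$
(3\rho_0X_{i1}^2+\rho_0Y_{i1}^2-2X_{i1}Y_{i1})/(4\rho_0^{1/2}),
$$

and $n^{1/2}\mathcal L_1$ has a nondegenerate normal limit. Thus $\hat x_1^{db}$ differs from $x_1^0-\mathcal L_1$ by $-2\rho_0^{1/2}+o_p(1)$, and from $-x_1^0-\mathcal L_1$ by $2\mathcal L_1+o_p(n^{-1/2})$. The smaller of the two absolute differences is not $O_p(n^{-1}\log n)$. $\square$

*Proof of Proposition 2.* Work on $\Omega_K$, omitting the term involving $\hat\Phi$ from its definition. Since $\hat\rho^2$ does not depend on the signs, we may take $w_1=w_2=1$. Lemma 3 gives

$$
\begin{aligned}
\hat\rho^2&=\frac{\{\rho_0+D(\alpha_0,\beta_0)\}^2}{\{1+D(\alpha_0,\alpha_0)\}\{1+D(\beta_0,\beta_0)\}}+O(\tau^2)\\
&=\rho_0^2+2\rho_0D(\alpha_0,\beta_0)-\rho_0^2D(\alpha_0,\alpha_0)-\rho_0^2D(\beta_0,\beta_0)+O(\tau^2).
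\end{aligned}
$$

The coefficient of $\hat\alpha-\alpha_0$ is $2\rho_0(\Sigma_{xy}\beta_0-\rho_0\Sigma_x\alpha_0)$, which vanishes by (4). So does the coefficient of $\hat\beta-\beta_0$. The remaining first order terms are

$$
2(x^0)^T\Delta y^0-\rho_0(x^0)^T\Delta x^0-\rho_0(y^0)^T\Delta y^0=n^{-1}\sum_{i=1}^n(W_i-E[W_i]).
$$

Finally, $E[W_i]=2\rho_0^2-\rho_0^2-\rho_0^2=0$ by (4). $\square$
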